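\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOT}{\ensuremath{\mathrm{FO}^2_T}}
\newcommand{\FOtw}{\ensuremath{\mathrm{FO}^2_{T:tw}}}
\newcommand{\FOfw}{\ensuremath{\mathrm{FO}^2_{T:fw}}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\D}{\mathrel{D}}
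\newcommand{\may}{\rightsquigarrow}

\title[Two-variable logic with one transitive relation]{Two-variable logic with one transitive relation is 2-ExpSpace-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that satisfiability is decidable for two-variable first-order logic with one transitive relation, and that both satisfiability and finite satisfiability are 2-\ExpSpace-complete. This answers a question of Szwast and Tendera, who obtained a 2-\NExpTime{} bound for the fragment with transitive witnesses. We show that this fragment is 2-\ExpTime-complete, and that the fragment with free witnesses is \ExpSpace-complete. The main tool is a class of regular models whose segments are possibly infinite Mazurkiewicz traces.
\end{abstract}

\keywords{two-variable logic, transitivity, satisfiability, decidability, complexity}
\subjclass[2020]{03B25, 03B70}

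\maketitle

\section{Introduction}

Two-variable first-order logic, \FO, has the finite model property \cite{Mor75} and a \NExpTime-complete satisfiability problem \cite{GKV97}. Transitivity takes three variables to express. The orders and equivalences of modal, temporal and description logics must therefore be imposed on \FO{} from outside, by restricting the class of structures.

For the most common restrictions the border of decidability is known. Satisfiability is decidable with one or two equivalence relations \cite{KO12,KMPT14}, and with one or two linear orders \cite{Otto01,TZ22}. It is undecidable with three equivalence relations \cite{KO12}, three linear orders \cite{Kie11}, or two transitive relations \cite{Kie05,Kaz06}.

The logic \FOT, with one transitive relation $T$, has remained an exception. Szwast and Tendera announced its decidability in \cite{ST13}, but later found a flaw in the proof \cite{ST19}. What survived is a 2-\NExpTime{} bound for the fragment \FOtw{} with \emph{transitive witnesses}, in which an element and its witness are always related by $T$. They left open both the full logic and the fragment \FOfw{} with \emph{free witnesses}, in which the two are never related. Marzec and Tendera \cite{MT24} studied free witnesses over partial orders; for a later decidability result under restricted universal conjuncts, see the account in \cite{MW26}. Pratt-Hartmann \cite{PH18} placed finite satisfiability for \FOT{} in 3-\NExpTime. The best lower bound for either problem was 2-\ExpTime{} \cite{Kie06}.

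We determine the complexity of all these problems (see Figure~\ref{fig:table}).

\begin{theorem}\label{thm:main}
The satisfiability problem and the finite satisfiability problem are both
\begin{enumerate}[(i)]
\item 2-\ExpSpace-complete for \FOT,
\item 2-\ExpTime-complete for \FOtw,
\item \ExpSpace-complete for \FOfw.
\end{enumerate}
The lower bounds hold without equality and with $T$ as the only binary predicate.
\end{theorem}

\begin{figure}[htb]
\centering\small
\begin{tabular}{|c||c|c||c|}\hline
Logic & SAT, earlier & FinSAT, earlier & Both, this paper\\ \hline
\FOT & open & in 3-\NExpTime{} \cite{PH18} & 2-\ExpSpace-complete\\
\FOtw & in 2-\NExpTime{} \cite{ST19} & in 3-\NExpTime{} \cite{PH18} & 2-\ExpTime-complete\\
\FOfw & open & in 3-\NExpTime{} \cite{PH18} & \ExpSpace-complete\\ \hline
\end{tabular}
\caption{Two-variable logic with one transitive relation.}\label{fig:table}
\end{figure}

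\noindent\textbf{Outline of the proof.}
Once its cliques are contracted, a model is a labelled partial order in which nodes with certain pairs of labels, called dependent, have to be comparable. Keeping only the comparabilities forced in this way gives a Mazurkiewicz trace \cite{DR95} over a linear order of arbitrary type. Dropping comparabilities never harms a free witness, so traces suffice when all witnesses are free. We decide the existence of a suitable trace using Reynolds' theorem on temporal logic over the reals \cite{Rey10}.

Transitive witnesses need further comparabilities. We show that these can be supplied near boundedly many cuts of a linear extension of the model. An iterated ultrapower turns the neighbourhoods of the cuts into identical layers, and relations between layers can be made to depend on finitely many colours. The outcome resembles the regular models of \cite{ST19}, except that each segment is a possibly infinite trace. For the lower bound, cliques serve as counters that move along a word and compare letters a doubly exponential distance apart.

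\medskip
Section~\ref{sec:prel} reduces satisfiability to a problem on labelled partial orders. Section~\ref{sec:traces} deals with traces and Section~\ref{sec:regular} with regular models. The upper bounds are derived in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:disc} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic concepts and notation}
Signatures consist of unary and binary predicates, and equality is allowed. One binary predicate, $T$, is always interpreted as a transitive relation. A \emph{1-type} is the atomic type of an element, and a \emph{2-type} is the atomic type of a pair of distinct elements. The \emph{direction} of a 2-type is $<$, $>$, $\equiv$ or $\sim$, according as it contains only $Txy$, only $Tyx$, both, or neither.

A \emph{clique} is a class of the equivalence $x=y\vee(Txy\wedge Tyx)$. The relation $T$ induces a partial order on the cliques. Partial orders are strict, and $x\sim y$ means that $x$ and $y$ are distinct and incomparable.

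The fragments from \cite{ST19} consist of sentences in negation normal form in which each existential quantifier over a formula with two free variables is applied to a conjunction $\xi\wedge\psi$. In \FOfw{} the guard $\xi$ is $\neg Txy\wedge\neg Tyx$. In \FOtw{} it is one of the three other conjunctions of $Txy$, $Tyx$ and their negations. We place no restriction on the remaining quantifiers.

\subsection{Normal form and small cliques}
The usual renaming of subformulas \cite{GKV97} turns a sentence, in polynomial time, into a sentence
\[
\Psi=\forall x\forall y\,\psi_0\;\wedge\;\bigwedge_{i=1}^m\forall x\bigl(Q_ix\to\exists y(x\ne y\wedge\psi_i)\bigr)\;\wedge\;\bigwedge_{j}\exists x\,\mu_j(x)
\]
satisfiable over the same universes. Here $m\ge1$, the $Q_i$ are unary predicates, and the $\psi_i$ and $\mu_j$ are quantifier-free. For $i\geq 1$ we may assume that $\psi_i$ entails $Txy\vee Tyx$ if we start from \FOtw, and entails its negation if we start from \FOfw.

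\begin{lemma}[{\cite[Section 2.3]{ST19}, based on \cite{KO12}}]\label{lem:small}
There is a bound $\kappa=2^{|\Psi|^{O(1)}}$ such that if $\Psi$ has a (finite) model, then it has a (finite) model whose cliques have at most $\kappa$ elements.
\end{lemma}

The proof in \cite{ST19} replaces the cliques one at a time by small ones, so it covers finite models as well.

\subsection{Systems}
We now contract cliques to single nodes. A node keeps a \emph{set} of labels, which lets the number of labels stay singly exponential. The sets $\In$ and $\Out$ below come from the splices of \cite{ST19}.

\begin{definition}
A \emph{system} $\cS=(L,D,\Theta,\cE)$ consists of a finite set $L$ of \emph{labels}, a symmetric relation $D$ on $L$, a set $\Theta$ of \emph{states}, and a family $\cE$ of subsets of $L$. A state is a quadruple $(\lambda,\In,\Out,\Inc)$ of subsets of $L$.

If $x$ has been assigned a state, we denote it by $\theta(x)$ and its components by $\lambda(x)$, $\In(x)$, and so on. We call $x$ an \emph{$\alpha$-node} if $\alpha\in\lambda(x)$. Two objects $x,y$, possibly equal, are \emph{dependent} if $\alpha\D\beta$ for some $\alpha\in\lambda(x)$ and $\beta\in\lambda(y)$.

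A \emph{realization} of $\cS$ is a nonempty partial order $(P,<)$ with a map $\theta\colon P\to\Theta$ such that:
\begin{enumerate}[(R1)]
\item $\In(x)=\bigcup_{y<x}\lambda(y)$ and $\Out(x)=\bigcup_{y>x}\lambda(y)$ for all $x$;
\item $\Inc(x)\subseteq\bigcup_{y\sim x}\lambda(y)$ for all $x$;
\item distinct dependent nodes are comparable;
\item every $E\in\cE$ meets some $\lambda(x)$.
\end{enumerate}
\end{definition}

For states we write $\theta\sqsubseteq\theta'$ if $\lambda\cup\In\subseteq\In'$ and $\lambda'\cup\Out'\subseteq\Out$. This relation is transitive, and in a realization $x<y$ implies $\theta(x)\sqsubseteq\theta(y)$.

The next proof uses the kings and the cyclic choice of witnesses of \cite{GKV97}. Related reductions appear in \cite{PH18}.

\begin{lemma}\label{lem:system}
From $\Psi$ one can compute, in doubly exponential time, a system $\cS$ with $|L|\le 2^{|\Psi|^{O(1)}}$ that has a (finite) realization iff $\Psi$ has a (finite) model.
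\end{lemma}

\begin{proof}
Let $\Pi$ be the set of 1-types. Call a 2-type \emph{legal} if it entails $\psi_0(x,y)\wedge\psi_0(y,x)$. For $d\in\{<,\sim\}$, let $R_d\subseteq\Pi^2$ consist of the pairs of 1-types of legal 2-types of direction $d$. A clique is \emph{duplicable} if its set $X$ of 1-types satisfies $X^2\subseteq R_<$ or $X^2\subseteq R_\sim$. Otherwise it is \emph{royal}.

A royal clique contains 1-types $\pi_1,\dots,\pi_4$ with $(\pi_1,\pi_2)\notin R_<$ and $(\pi_3,\pi_4)\notin R_\sim$. Two cliques of a model of $\Psi$ cannot share such a quadruple, since they could be neither comparable nor incomparable. Hence a model has at most $|\Pi|^4$ royal cliques.

\emph{The system.} A \emph{name} is a number in $\{0,\dots,\kappa|\Pi|^4\}$. A label consists of a 1-type $\pi$, a name $\nu$, and a \emph{demand} $(\tau_i,\nu_i)$ for each $i$ with $Q_ix\in\pi$. Here $\tau_i$ is a legal 2-type that extends $\pi(x)$ and entails $\psi_i$, and $\nu_i$ is a name. We require $\tau_i=\tau_j$ whenever $\nu_i=\nu_j\ne0$. A label $\beta$ \emph{answers} the demand $(\tau_i,\nu_i)$ of this label if
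\begin{itemize}
\item $\beta$ has name $\nu_i$ and the 1-type that $\tau_i$ gives to $y$, and
\item when $\nu\ne0$, in every demand $(\tau,\nu)$ of $\beta$ the type $\tau$ is the converse of~$\tau_i$.
\end{itemize}

Two labels \emph{clash} if they have the same nonzero name. Put $\alpha\D\beta$ if they clash or their pair of 1-types is not in $R_\sim$. Say that $\alpha$ \emph{may precede} $\beta$ if they do not clash and their pair of 1-types is in $R_<$. For each $j$, the family $\cE$ contains the set of labels whose 1-type entails $\mu_j$.

A state belongs to $\Theta$ if there is a one-clique structure $\mathfrak C\models\forall x\forall y\,\psi_0$ with at most $\kappa$ elements, and a map of its universe onto $\lambda$ that preserves 1-types, such that:
\begin{enumerate}[(a)]
\item the elements get pairwise distinct nonzero names, or they all get the name $0$ and $\mathfrak C$ is duplicable;
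\item every label in $\lambda$ may precede every label in $\Out$;
\item for each demand $(\tau,\nu)$ of an element $a$: if $\tau$ has direction $\equiv$, it is realized by $a$ and another element of $\mathfrak C$; if it has direction $<$, $>$ or $\sim$, the demand is answered by a label in $\Out$, $\In$ or $\Inc$, respectively.
\end{enumerate}
Exhaustive search computes $\cS$ within the stated time.

\emph{From a model to a realization.} Take a model as in Lemma~\ref{lem:small}. Give distinct nonzero names to the elements of royal cliques, and the name $0$ to all others. Choose witnesses, and let each demand record the 2-type and the name of the chosen witness. The label of that witness answers the demand. The ordered set of cliques, with equality in (R1) and (R2), is then a realization.

\emph{From a realization to a model.} Replace each node by its structure $\mathfrak C$ if the names there are nonzero. Otherwise replace it by $3m$ copies of $\mathfrak C$, indexed by $\Z_3\times\{1,\dots,m\}$. Order these copies as a chain if $X^2\subseteq R_<$, and as an antichain if not. Copies of different nodes are ordered as the nodes are. By (a), (b) and (R3), each nonzero name is borne by at most one element.

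Suppose that the $i$th demand of an element $a$ has direction other than $\equiv$. By (c), some node in that direction contains an element $b$ whose label answers it. If $b$ has name $0$, take it in the copy $(r+1,i)$, where $r$ is the first index of the copy containing $a$, or $r=0$ if $a$ has a nonzero name. Assign $\tau_i$ to the pair $(a,b)$.

These assignments are consistent. If $a$ chooses $b$ twice, then $b$ has a nonzero name, so the two 2-types coincide. If $a$ and $b$ choose each other, then one of them has a nonzero name, because $2\ne0$ in $\Z_3$. The definition of answering then makes the two 2-types converse.

Give every remaining pair from different cliques a legal 2-type of the required direction. One exists by (a), (b) and (R3). The result has a transitive $T$ and satisfies $\Psi$. Both constructions preserve finiteness.
\end{proof}

\section{Traces}\label{sec:traces}

\begin{definition}
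A \emph{trace problem} consists of a finite alphabet $\Gamma$, a symmetric dependence relation $D\subseteq\Gamma^2$, a relation $O\subseteq\Gamma^2$, and a list of \emph{requirements} $(a,F)$ with $a\in\Gamma$ and $F\subseteq\Gamma$.

A \emph{word} is a linear order $(W,\prec)$, of any order type, with a map from $W$ onto $\Gamma$. Its \emph{trace order} $<_W$ is the transitive closure of the set of pairs $x\prec y$ with dependent letters. The word is a \emph{solution} if:
\begin{enumerate}[(T1)]
\item whenever $x<_Wy$, the pair of letters of $x$ and $y$ is in $O$;
\item for each requirement $(a,F)$, every $a$-position is $<_W$-incomparable with some other position whose letter is in $F$.
\end{enumerate}
\end{definition}

For finite and $\omega$-traces, results of the following kind are known \cite{GK07}. We need arbitrary order types.

\begin{lemma}\label{lem:trace}
It is decidable in \PSpace{} whether a trace problem has a solution, and whether it has a finite solution.
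\end{lemma}

\begin{proof}
We use propositional temporal logic over $(\mathbb R,<)$ with strict until and since. Thus $\varphi\U\chi$ holds at $r$ if $\chi$ holds at some $r'>r$ and $\varphi$ holds throughout $(r,r')$, and $\Si$ is the mirror image. Satisfiability for this logic is in \PSpace{} \cite{Rey10}. We write $\mathsf G\varphi$ for ``$\varphi$ holds at all later points''. We write $\mathsf K\varphi$ for $\neg(\neg\varphi\U\top)$, which says that $\varphi$ \emph{accumulates} at the current point from the right.

Passing to a subword can only shrink the trace order, so a solvable problem has a countable solution $W$. Embedding the lexicographic product $W\times\{-1,0,1\}$ in $\Q$, and keeping the image of $W\times\{0\}$, we may assume that $W\subseteq\mathbb R$ and that each position is isolated from the others.

Take propositions $p_a$ for $a\in\Gamma$, and let $e=\bigwedge_a\neg p_a$. Our formula states that the $p_a$ are mutually exclusive, that each holds somewhere, and that the following hold everywhere, for all $a,b,c,d\in\Gamma$:
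\begin{align}
\neg e&\to(e\U\top)\wedge(e\Si\top),\label{a1}\\
p_c\wedge(p_a\vee u_a)&\to\mathsf G(p_d\to u_a)&&\text{if }c\D d,\label{a2}\\
u_a&\to\neg p_b&&\text{if }(a,b)\notin O,\label{a3}\\
\mathsf Kp_d&\to k_{c,d}\wedge(k_{d,b}\to k_{c,b})&&\text{if }c\D d,\label{a4}\\
\mathsf G\neg p_b&\to q_b,\label{a5}\\
p_c&\to q_b&&\text{if }c\D b,\label{a6}\\
p_c\wedge\bigl(\neg p_b\U(e\wedge k_{c,b})\bigr)&\to q_b,\label{a7}\\
p_c\wedge\bigl(\neg p_b\U(\neg p_b\wedge p_d\wedge q_b)\bigr)&\to q_b&&\text{if }c\D d.\label{a8}
\end{align}
It also contains the mirror images of \eqref{a4}--\eqref{a8}, with fresh propositions $k'_{c,b}$ and $q'_b$. Finally, for each requirement $(a,F)$, it states that everywhere
\begin{equation}\label{a9}
p_a\to\textstyle\bigvee_{b\in F}\neg(q_b\wedge q'_b).
\end{equation}
The intended meanings are as follows.
\begin{itemize}
\item $u_a$ holds at the positions $<_W$-above some $a$-position.
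\item $k_{c,b}$ holds at $r$ if there is a chain $c\D d_1\D\cdots\D d_l=b$, with $l\geq1$, in which every letter $d_j$ accumulates at $r$ from the right.
\item $q_b$ holds at a position $x$ if all later $b$-positions are $<_W$-above $x$. It also holds at all points outside $W$.
\end{itemize}
A solution satisfies the formula under these meanings. For \eqref{a7}, note that given a $b$-position $y>r$, positions with letters $d_{l-1},\dots,d_1$ can be chosen in $(r,y)$ from right to left.

Conversely, a model of the formula defines a word $W$, whose positions are isolated by \eqref{a1}. By \eqref{a2} and \eqref{a4}, the propositions $u_a$ and $k_{c,b}$ hold at least where intended. So \eqref{a3} gives (T1). We show that $q_b$ also holds at every position $x$ where it is intended. Then \eqref{a9} gives (T2).

By \eqref{a5} we may assume that there are $b$-positions after $x$. Let $r$ be their infimum; by isolation, $r>x$. If $r$ is a position, it is a $b$-position, and we put $y=r$. Otherwise choose a $b$-position $y>r$ such that all letters occurring in $(r,y]$ accumulate at $r$ from the right. Take an increasing path from $x$ to $y$ whose consecutive letters are dependent, and let $z$ be its last point before $r$. Then $q_b$ holds at $z$, by \eqref{a6} in the first case and by \eqref{a7} in the second. There is no $b$-position in $(x,r)$, so \eqref{a8} carries $q_b$ back along the path to $x$.

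For finite solutions, require in addition that $(e\U\top)\wedge(e\Si\top)$ holds everywhere and that $e$ holds outside a bounded interval. A bounded set of reals without accumulation points is finite.
\end{proof}

\section{Regular realizations}\label{sec:regular}

Throughout this section $\cS=(L,D,\Theta,\cE)$ is a system and $N=|L|$. The \emph{dual} of a notion or an argument is obtained by reversing the orders on nodes and exchanging $\In$ with $\Out$.

\subsection{Patterns}
A pattern is a finite description of a realization, up to the choice of a trace in each segment.

\begin{definition}\label{def:pattern}
Let $\Gamma_s,\Gamma_p,\Gamma_\ell$ be disjoint finite sets, not all empty, of \emph{static}, \emph{periodic} and \emph{loose colours}, each colour having a state in $\Theta$. The elements of
\[
G=\Gamma_s\cup\bigl((\Gamma_p\cup\Gamma_\ell)\times\Q\bigr)
\]
are called \emph{points}, and they inherit the state and kind of their colour. The rational coordinate of a point is its \emph{layer}. The \emph{segments} are the set $\Gamma_s$ and the sets $\Gamma_p\times\{i\}$. Loose points belong to no segment.

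Let $\lhd$ be a partial order on $G$ that is invariant under increasing bijections of $\Q$. Write $g\may g'$ if $\theta(g)\sqsubseteq\theta(g')$ and, for all $f\in G$,
\[
f\lhd g\ \Rightarrow\ f\lhd g'\qquad\text{and}\qquad g'\lhd f\ \Rightarrow\ g\lhd f.
\]
Let $F(g,\delta)$ be the set of points $g'$ such that $\delta\in\lambda(g')$ and neither $g\lhd g'$ nor $g'\lhd g$. These data form a \emph{pattern} if the following hold.
\begin{enumerate}[(P1)]
\item If $g\lhd g'$ then $\theta(g)\sqsubseteq\theta(g')$. Every $E\in\cE$ meets some $\lambda(g)$.
\item Dependent points $g,g'$ lie in a common segment, or $g\lhd g'$, or $g'\lhd g$.
\item If $\delta\in\Out(g)$, there is $g'$ with $\delta\in\lambda(g')$ such that either $g\lhd g'$, or $g$ and $g'$ are loose points of the same layer and $g\may g'$. The dual holds for $\In(g)$.
\item If $g$ is loose and $\delta\in\Inc(g)$, then $F(g,\delta)\neq\emptyset$.
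\item For every segment $S$ the following trace problem has a solution. The alphabet is $S$ with its dependence relation, and $O$ is $\may$. The requirements are the pairs $(g,F(g,\delta))$ with $g\in S$, $\delta\in\Inc(g)$ and $F(g,\delta)\subseteq S$.
\end{enumerate}
The pattern is \emph{finitary} if $\Gamma_p=\emptyset$, the order $\lhd$ does not depend on layers, the solution in (P5) can be chosen finite, and the second alternative of (P3) is needed only with $\delta\notin\Out(g')$ (dually, $\delta\notin\In(g')$).
\end{definition}

\begin{lemma}\label{lem:sound}
If $\cS$ has a pattern, it has a realization. If it has a finitary pattern, it has a finite realization.
\end{lemma}

\begin{proof}
The realization is a disjoint union of \emph{components}. Each is a partial order $(C,<_C)$ whose nodes $x$ are mapped to points $g(x)$. The components are:
\begin{itemize}
\item for each segment, a solution of its trace problem, with the trace order;
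\item for each $i\in\Q$, two copies of $(\Gamma_\ell\times\{i\})\times\Z$, in which $(g,k)<_C(g',k')$ iff $k<k'$ and $g\may g'$.
\end{itemize}
The second kind of order is transitive because $\may$ is. Every point is the image of a node, and $x<_Cy$ always implies $g(x)\may g(y)$. Give $x$ the state of $g(x)$. Put $x<y$ if $g(x)\lhd g(y)$, or if $x<_Cy$ in some component $C$.

By the definition of $\may$, composing a $\lhd$-step with a $<_C$-step on either side gives a $\lhd$-step. Hence $<$ is a partial order. Since $x<y$ implies $\theta(x)\sqsubseteq\theta(y)$, condition (P3) gives (R1). Distinct dependent nodes in the same word are comparable in the trace order, and all other dependent nodes are comparable by (P2). This is (R3), and (R4) follows from (P1).

For (R2), let $\delta\in\Inc(x)$ and $g=g(x)$. If $g$ lies in a segment that contains $F(g,\delta)$, then (T2) provides an incomparable $\delta$-node. Otherwise some point of $F(g,\delta)$ is the image of a node $y$ outside the component of $x$; when $g$ is loose, this uses (P4) and the second copy. Then $x\sim y$.

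For a finitary pattern, take as components a finite solution for $\Gamma_s$ and two copies of $\Gamma_\ell\times\{0\}$. Order the latter by the strict part of $\may$. If $g\may g'$ and $\delta\in\Out(g)\setminus\Out(g')$, then $g'\may g$ fails, so $g'$ is above $g$; the dual holds too. Since $\lhd$ ignores layers, the rest of the argument is unchanged.
\end{proof}

The converse is the main step of the paper.

\begin{lemma}\label{lem:complete}
If $\cS$ has a realization, it has a pattern with $2^{O(N^3)}$ colours. If the realization is finite, the pattern can be chosen finitary.
\end{lemma}

Its proof occupies the rest of the section. Fix a realization $(P,<,\theta)$. By closing a finite subset under witnesses, we may assume that $P$ is countable. Fix a linear order $\prec$ extending $<$. By (R3), if $x$ and $y$ are dependent and $x\prec y$, then $x<y$.

\subsection{Separators and loose nodes}
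A \emph{separator} in a partial order is a pair $(A,B)$ in which $A$ is closed downwards, $B$ is closed upwards, and $a<b$ for all $a\in A$ and $b\in B$. It \emph{separates $x$ from $y$} if $x\in A$ and $y\in B$. Every set $Y$ defines two separators:
\begin{align*}
\textstyle\bigwedge Y&=\bigl(\{x:x<y\text{ for all }y\in Y\},\ \{x:x\ge y\text{ for some }y\in Y\}\bigr),\\
\textstyle\bigvee Y&=\bigl(\{x:x\le y\text{ for some }y\in Y\},\ \{x:x>y\text{ for all }y\in Y\}\bigr).
\end{align*}

For $\delta,\gamma\in L$, let $X_\gamma$ be the set of $\gamma$-nodes, and put
\begin{align*}
Z_\delta&=\{x:\delta\in\lambda(x)\cup\Out(x)\},\\
I_{\delta,\gamma}&=\{x:x\preceq z\text{ for some }z\in Z_\delta\cap X_\gamma\}.
\end{align*}
By (R1), $Z_\delta$ is closed downwards under $<$. The \emph{basic separators} are the separators $\bigvee(I_{\delta,\alpha}\cap X_\gamma)$ for $\delta,\alpha,\gamma\in L$, and their duals.

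A node $x\in Z_\delta$ is \emph{$\delta$-top} if no $z\in Z_\delta$ with $x\preceq z$ is dependent with $x$. The dual notion is \emph{$\delta$-bottom}. A node is \emph{loose} if it is $\delta$-top or $\delta$-bottom for some $\delta$. Loose nodes play a role similar to that of the extremal elements in \cite{PH18}.

\begin{claim}\label{cl:basic}
Let $x,y\in P$ be dependent. A basic separator separates one of them from the other in each of the following cases:
\begin{enumerate}[(a)]
\item $x\in I_{\delta,\alpha}$ and $y\notin I_{\delta,\alpha}$, for some $\delta$ and $\alpha$;
\item $x$ is loose.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $\beta\in\lambda(x)$ and $\gamma\in\lambda(y)$ with $\beta\D\gamma$.

(a) All $\beta$-nodes of $I_{\delta,\alpha}$ precede $y$, so they are below $y$. Hence $\bigvee(I_{\delta,\alpha}\cap X_\beta)$ separates $x$ from $y$.

(b) By duality assume that $x$ is $\delta$-top, and let $I=I_{\delta,\beta}$. Then $x\in I$, and by (a) we may assume $y\in I$. Let $y'$ be any $\gamma$-node of $I$. We have $y'\preceq z$ for some $z\in Z_\delta\cap X_\beta$. Thus $y'\le z$, and so $y'\in Z_\delta$. As $x$ is $\delta$-top, $y'\prec x$, and therefore $y'<x$. Hence $\bigvee(I\cap X_\gamma)$ separates $y$ from $x$.
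\end{proof}

Whenever $Z_\delta\cap X_\gamma$ is nonempty, fix a sequence $z_0\preceq z_1\preceq\cdots$ of its members that is cofinal in it. Choose $\delta$-nodes $w_n\ge z_n$, with $w_n>z_n$ whenever $\delta\in\Out(z_n)$. We call $z=(z_n)$ and $w=(w_n)$ the \emph{sequences of $(\delta,\gamma)$}. Fix dual sequences in the same way.

\subsection{Layers}
We use an iterated ultrapower (cf.\ \cite{CK90}). Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\forall^*n$ mean ``for almost all $n$'' in its sense. Introduce an element $s^i$ for each sequence $s\in P^{\mathbb N}$ and each $i\in\Q$. For $R\in\{=,<,\prec\}$, let $s^i\mathrel R t^j$ hold iff
\[
\begin{cases}
\forall^*n\ \ s_n\mathrel Rt_n&\text{if }i=j,\\
\forall^*n\,\forall^*n'\ \ s_n\mathrel Rt_{n'}&\text{if }i<j,\\
\forall^*n'\,\forall^*n\ \ s_n\mathrel Rt_{n'}&\text{if }i>j.
\end{cases}
\]
A property of nodes holds of $s^i$ if it holds of almost all $s_n$. Examples are having a given state, being $\delta$-top, being loose, and lying in $I_{\delta,\gamma}$.

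Consider finitely many elements, from layers $i_1<\dots<i_r$. Choose indices $n_1,\dots,n_r$ in this order, each from a finite intersection of sets in the ultrafilter. We can thereby ensure that the map $s^{i_a}\mapsto s_{n_a}$ preserves the three relations, their negations, and any given finite list of properties. So $=$ is a congruence, and the quotient $\widehat P$ satisfies every universal statement that is true in $P$. In particular, $<$ is a partial order on $\widehat P$, the linear order $\prec$ extends it, and (R3) holds. The basic separators extend to separators of $\widehat P$, and Claim~\ref{cl:basic} holds for them.

Each layer $\{s^i:s\in P^{\mathbb N}\}$ is an ultrapower of $P$, so it is a realization. The constant sequences form a copy of $P$ that is common to all layers. Every increasing bijection of $\Q$ induces an automorphism of $\widehat P$.

Let $I=I_{\delta,\gamma}$. The \emph{zone} of $I$ consists of the elements of $\widehat P$ that lie in $I$ and come after every node of $P$ that lies in $I$. The definitions give two facts.
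\begin{enumerate}[(Z1)]
\item If $y$ lies in $I$ but not in its zone, then $y\preceq p$ for some $p\in P$ in $I$. Hence $y$ precedes the whole zone.
\item If $s^i$ lies in $I$, $t^j$ lies in the zone of $I$, and $i<j$, then $s^i\prec t^j$.
\end{enumerate}
The duals of the sets $I_{\delta,\gamma}$ have dual zones. An element of $\widehat P$ that is not loose is called \emph{periodic} if it lies in some zone, and \emph{static} otherwise. The kind of $s^i$ depends only on $s$.

We define \emph{families} $(h_k)_{k\in\Q}$ of separators of $\widehat P$.
\begin{enumerate}[(F1)]
\item For each pair $(\delta,\gamma)$ with sequences $z,w$, let $h_k=\bigwedge\{w^k\}$.
\item For each set $I=I_{\delta,\gamma}$ and each label $\alpha$, let $h_k=\bigwedge Y_k$. Here $Y_k$ is the set of $\alpha$-nodes $s^i$ in the zone of $I$ with $i\ge k$.
\end{enumerate}
The \emph{limit} of such a family, with $h_k=(A_k,B_k)$, is the separator $(\bigcap_kA_k,\bigcup_kB_k)$. We also take the dual families, which are built with $\bigvee$ and have limits $(\bigcup_kA_k,\bigcap_kB_k)$. Basic separators and limits are called \emph{fixed}. There are $O(N^3)$ families and $O(N^3)$ fixed separators.

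\subsection{Construction of a pattern}
By the automorphisms of $\widehat P$, whether $s^i$ lies in a given side of a fixed separator depends only on $s$. For a family $(h_k)$, whether $s^i$ lies in a given side of $h_k$ depends only on $s$ and the sign of $i-k$. The \emph{colour} $c(s)$ records all this information, together with the kind and state of $s^i$. There are $2^{O(N^3)}$ colours. Let $\Gamma_s,\Gamma_p,\Gamma_\ell$ be the sets of colours of the three kinds that occur.

Let $g(s,i)$ be the point $c(s)$ if $s^i$ is static, and $(c(s),i)$ otherwise. Put $g(s,i)\lhd g(t,j)$ if
\begin{itemize}
\item a fixed separator separates $s^i$ from $t^j$, or
\item neither element is static, and a member of some family separates $s^i$ from $t^j$.
\end{itemize}
This depends only on the two points, and it is invariant under increasing bijections of $\Q$. It implies $s^i<t^j$. Hence $\lhd$ is irreflexive and (P1) holds.

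For transitivity, suppose $g(s,i)\lhd g(t,j)\lhd g(u,k)$. Each of the two separators involved also separates $s^i$ from $u^k$. Either one of them is fixed, or none of the three elements is static. In both cases $g(s,i)\lhd g(u,k)$. The closure properties of separators likewise give
\begin{equation}\label{eq:may}
g(s,i)\may g(t,i)\quad\text{whenever $s^i<t^i$ and both are of the same kind.}
\end{equation}

\begin{claim}
Condition (P2) holds.
\end{claim}

\begin{proof}
Let $x=s^i$ and $y=t^j$ be dependent, and suppose that $g(s,i)$ and $g(t,j)$ do not lie in a common segment. If one of them is loose, apply Claim~\ref{cl:basic}(b). Otherwise one of them, say $x$, is periodic. By duality assume that $x$ lies in the zone of a set $I$ of the form $I_{\delta,\gamma}$. Choose $\alpha\in\lambda(x)$ and $\beta\in\lambda(y)$ with $\alpha\D\beta$, and let $(h_k)$ be the family (F2) for $I$ and $\alpha$.

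If $y$ does not lie in $I$, apply Claim~\ref{cl:basic}(a). If $y$ lies in $I$ but outside the zone, then by (Z1) it is below all $\alpha$-nodes of the zone. So the limit of $(h_k)$ separates $y$ from $x$.

If $y$ lies in the zone, it is periodic, and hence $i\ne j$. For $j<i$, fact (Z2) shows that $h_i$ separates $y$ from $x$. For $i<j$, exchange the roles of $x$ and $y$.
\end{proof}

\begin{claim}
Condition (P3) holds.
\end{claim}

\begin{proof}
By duality it suffices to consider $x=s^i$ with $\delta\in\Out(x)$. Say that $x$ is \emph{served} if $g(s,i)\lhd g'$ for some $g'$ with $\delta\in\lambda(g')$.

Suppose that $x\le u$, where $u$ lies in $Z_\delta$ and is not $\delta$-top. By the definition of $\delta$-top, there is a label $\gamma$ such that $u$ lies in $I_{\delta,\gamma}$ and is dependent with every $\gamma$-node. Let $z,w$ be the sequences of $(\delta,\gamma)$. Then
\begin{equation}\label{eq:serve}
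u\preceq z^k\quad\text{implies}\quad x<w^k.
\end{equation}
Indeed, $x\le u\le z^k\le w^k$, and if $x=z^k$ then $z^k<w^k$ by the choice of $w$. We apply this in two situations.

(i) \emph{If $x\le u$ for a static $u$ in $Z_\delta$, then $x$ is served.} A static element is not $\delta$-top and lies in no zone. By (Z1) and the cofinality of $z$, we have $u\preceq z^k$ for every $k\in\Q$. By \eqref{eq:serve}, the limit of the family (F1) separates $x$ from the $\delta$-node $w^0$.

(ii) \emph{If $x$ is not static and $x\le u=t^i$, where $u$ lies in $Z_\delta$ and is not $\delta$-top, then $x$ is served.} Take $k>i$. Almost every $t_n$ lies in $I_{\delta,\gamma}$, and then $t_n\preceq z_{n'}$ for all large $n'$. So $u\preceq z^k$, and $x<w^k$ by \eqref{eq:serve}. If $w^k$ is static, apply (i) with $w^k$ in place of $u$. Otherwise the member $\bigwedge\{w^k\}$ of the family (F1) gives $g(s,i)\lhd g(w,k)$.

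If $x$ is not $\delta$-top, then (i) or (ii) applies with $u=x$. If $x$ is $\delta$-top, choose a $\delta$-node $u=t^i>x$ in the same layer. Either (ii) applies, or $u$ is $\delta$-top too. In the latter case both elements are loose, and \eqref{eq:may} gives the second alternative of (P3).
\end{proof}

\begin{claim}
Conditions (P4) and (P5) hold.
\end{claim}

\begin{proof}
By invariance we may work in layer $0$. If $\delta\in\Inc(s^0)$, there is a $\delta$-node $t^0\sim s^0$. Then $g(t,0)\in F(g(s,0),\delta)$, which proves (P4).

Let $S$ be $\Gamma_s$ or $\Gamma_p\times\{0\}$. Let $W$ consist of the static, respectively periodic, elements of layer $0$. Order $W$ by $\prec$ and give $s^0$ the letter $g(s,0)$. The trace order is contained in $<$, so \eqref{eq:may} gives (T1). If $s^0\in W$ and $F(g(s,0),\delta)\subseteq S$, then the node $t^0$ above belongs to $W$. This gives (T2).
\end{proof}

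\begin{proof}[Proof of Lemma~\ref{lem:complete}]
The three claims show that we have a pattern. If $P$ is finite, then $\widehat P=P$, all zones are empty, and all families are constant. So $\Gamma_p=\emptyset$, the order $\lhd$ ignores layers, and the word $W$ is finite. In the last step of the proof of (P3) we may take $u$ maximal among the $\delta$-nodes above $x$, so that $\delta\notin\Out(u)$. Thus the pattern is finitary.
\end{proof}

\section{Decidability and complexity}\label{sec:upper}

In this section $\cS$ is the system obtained from $\Psi$ by Lemma~\ref{lem:system}, so that $N=|L|$ is exponential in $|\Psi|$.

\subsection{The full logic}
\begin{theorem}
Satisfiability and finite satisfiability for \FOT{} are in 2-\ExpSpace.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to search for a pattern, or a finitary pattern, with $2^{O(N^3)}$ colours. Guess the colours, their states and the order $\lhd$. An invariant order is specified by the two colours and the relative order of the two layers, so the guess has size $2^{O(N^3)}$.

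By invariance, the order axioms, the relation $\may$ within a layer, and conditions (P1)--(P4) can be evaluated on three layers. Condition (P5) amounts to two trace problems of size $2^{O(N^3)}$, which we solve by Lemma~\ref{lem:trace}. The additional conditions on finitary patterns are checked in the same way. The procedure uses nondeterministic space $2^{O(N^3)}$, and Savitch's theorem completes the proof.
\end{proof}

\subsection{Transitive witnesses}
\begin{theorem}
Satisfiability and finite satisfiability for \FOtw{} are in 2-\ExpTime.
\end{theorem}

\begin{proof}
No demand has direction $\sim$, so we may keep only the states with $\Inc=\emptyset$. For all labels $\alpha\D\gamma$ and $\delta$, define two pairs $(A,B)$ of sets of states by the following conditions:
\begin{align*}
A&:\ \alpha\in\lambda,\ \delta\in\lambda\cup\In,& B&:\ \gamma\in\lambda,\ \delta\notin\In;\\
A&:\ \alpha\in\lambda,\ \delta\notin\Out,& B&:\ \gamma\in\lambda,\ \delta\in\lambda\cup\Out.
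\end{align*}
Then $(\theta,\theta')$ lies in one of the products $A\times B$ iff $\theta,\theta'$ are dependent and $\theta\not\sqsubseteq\theta'$.

Consider a realization with a linear extension $\prec$. For each pair $(A,B)$, no node with state in $A$ precedes a node with state in $B$. So $\prec$ splits into an initial interval with no state in $A$, then at most one node, and then a final interval with no state in $B$. The common refinement of these splittings consists of nonempty intervals $J_1\prec\dots\prec J_r$, with $r\le4N^3+1$.

If $|J_p|=1$, mark $p$ as \emph{single} and let $\Theta_p$ contain just the state of that node. Otherwise let $\Theta_p$ be $\Theta$ minus those sets $A$ and $B$ that contain no state occurring in $J_p$. Write $p\to q$ if $p<q$, or if $p=q$ is not single. Then:
\begin{equation}\label{eq:dagger}
\text{if $p\to q$, and $\theta\in\Theta_p$ and $\theta'\in\Theta_q$ are dependent, then $\theta\sqsubseteq\theta'$.}
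\end{equation}
Otherwise, for some pair $(A,B)$, a state of $A$ would occur in $J_p$ and a state of $B$ in $J_q$, contrary to the choice of the intervals.

Each $\Theta_p$ is described by $O(N^3)$ bits. The algorithm runs through all $2^{O(N^6)}$ marked sequences $\Theta_1,\dots,\Theta_r$ of this form and keeps those satisfying \eqref{eq:dagger}. For each of them, it repeatedly deletes a state $\theta$ from $\Theta_p$ if, for some $\delta\in\Out(\theta)$, there are no $q$ and $\theta'\in\Theta_q$ with
\[
p\to q,\qquad\theta\sqsubseteq\theta',\qquad\delta\in\lambda(\theta').
\]
It applies the dual rule as well. It accepts if some states survive and they meet every $E\in\cE$. For a sequence that comes from a realization, the states occurring in $J_p$ are never deleted from $\Theta_p$, so the algorithm accepts.

Conversely, suppose that it accepts. For single $p$, take one node with the surviving state, if there is one. For the other $p$, take the set $\Z\times\Theta_p$ of copies of the surviving states, ordered lexicographically. Concatenate these linear orders. Put $x<y$ if $x$ comes earlier than $y$ and $\theta(x)\sqsubseteq\theta(y)$. This is a partial order. It satisfies (R3) by \eqref{eq:dagger}, and (R1) because no further deletion is possible.

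For finite satisfiability, add the condition $\delta\notin\Out(\theta')$ to the displayed ones, and dually. In a finite realization, a maximal $\delta$-node above the given node meets this condition. For the converse, use each surviving state of $\Theta_p$ once, listed in a linear order extending the strict part of $\sqsubseteq$. The added condition gives $\theta'\not\sqsubseteq\theta$, so $\theta'$ is listed after $\theta$.
\end{proof}

\subsection{Free witnesses}
\begin{theorem}
Satisfiability and finite satisfiability for \FOfw{} are in \ExpSpace.
\end{theorem}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:system}. Take a model with small cliques. Break each duplicable clique into a chain or an antichain of one-element cliques, keeping the 1-types and using legal 2-types. All witness pairs have direction $\sim$ and are unaffected, so we still have a model. The resulting realization uses at most $N+|\Pi|^4$ different sets $\lambda(x)$.

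Guess a nonempty family $\Gamma$ of at most that many sets of labels, meeting every $E\in\cE$. For each set, guess a labelled clique satisfying condition (a). Form a trace problem over $\Gamma$, with the dependence induced by $D$. Let $(\lambda,\lambda')\in O$ if every label of $\lambda$ may precede every label of $\lambda'$. For each demand of a label in $\lambda\in\Gamma$, add the requirement $(\lambda,F)$, where $F$ consists of the members of $\Gamma$ containing a label that answers the demand.

For the right guess, any linear extension of the realization above is a solution. Conversely, a solution with its trace order is a realization, once $\In$, $\Out$ and $\Inc$ are defined by equality in (R1) and (R2). The trace problem has exponential size, so Lemma~\ref{lem:trace} gives the bound.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Each sentence in this section has a finite model if a given machine accepts, and no model otherwise. One reduction therefore serves for both problems.

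Cliques will be used as \emph{registers}. Each element of a register has an $n$-bit address, and it demands an element of its own clique with the next address modulo $2^n$. Elements of one register with equal addresses carry equal data. Thus a register stores a word of length $2^n$. Universal conjuncts of polynomial size can relate consecutive cells of a register, or cells of two registers with the same address.

\subsection{The full logic and free witnesses}
Let $\Delta$ be an alphabet with distinguished letters $a_0$ and $a_*$. Let $H,V\subseteq\Delta^2$, where $a_0$ has no $H$-predecessor and $a_*$ has no $H$-successor. A \emph{run of width $M$} is a finite or infinite word $a_0a_1\cdots$ with at least $M+2$ letters such that:
\begin{itemize}
\item $(a_t,a_{t+1})\in H$ and $(a_t,a_{t+M})\in V$ whenever these positions exist;
\item if the word is finite, it ends with $a_*$.
\end{itemize}

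Fix a deterministic machine that always halts and uses fewer than $M-1$ cells. Here $M=2^{2^n}-1$, and $n$ is polynomial in the length of the input. The standard encoding of computations produces $\Delta,H,V$ in polynomial time, such that there is a finite run if the machine accepts and no run otherwise.

In this encoding the run lists the configurations, each padded to length $M$. A letter records three consecutive symbols, so $H$ checks overlaps and $V$ computes the symbol $M$ places further on. The first configuration has letters of its own, which $H$ forces to spell the input followed by blanks. The second begins with a letter that $H$ allows only directly after these, and that $V$ requires $M$ places after $a_0$. The rejecting state has no letter, and $a_*$ can follow only the accepting state.

\begin{theorem}\label{thm:hard}
Satisfiability and finite satisfiability are 2-\ExpSpace-hard for \FOT{} and \ExpSpace-hard for \FOfw.
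\end{theorem}

\begin{proof}
Add padding letters $b_1,\dots,b_6$, and extend $H$ by the pairs of consecutive letters in $b_1b_2b_3a_0$ and $a_*b_4b_5b_6$. Write $x\parallel y$ for $\neg Txy\wedge\neg Tyx$.

Every element is either a \emph{frame} or an \emph{agent}, and it has a letter and a \emph{phase} in $\Z_8$. An agent also has an \emph{origin} in $\Delta$. Agents form registers, on which letter, phase and origin are constant. Each register stores a \emph{number} in $\{0,\dots,M\}$ in binary. Each cell also has a carry bit, which is $1$ iff all lower bits of the number are $1$. With the carry bits, and with flags constant on registers, we can express that a number is $0$, is $M$, or is the successor of another. The sentence says the following.
\begin{enumerate}[(1)]
\item If $x\parallel y$, their phases are at distance at most $2$ in $\Z_8$. If both are frames, the distance is at most $1$.
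\item Some frame has letter $b_1$ and phase $-3$. Every frame $x$ with letter other than $b_6$ has a frame $y\parallel x$ of the next phase whose letter is an $H$-successor of the letter of $x$.
\item Every agent $x$ of phase $c$ has frames $y\parallel x$ of phases $c-2$ and $c+2$. An agent $x$ and a frame $y\parallel x$ of equal phase have the same letter.
\item Every frame $x$ with letter $a\in\Delta$ has an agent $y\parallel x$ of the same phase, with origin $a$ and number $0$.
\item Every agent $x$ with number below $M$ and letter other than $a_*$ has an agent $y\parallel x$ of the next phase. Any agent $y\parallel x$ of the next phase after an agent $x$ has the same origin and the next number.
\item If an agent has number $M$, the pair of its origin and its letter is in $V$. No agent has origin $a_0$ and letter $a_*$.
\end{enumerate}

\emph{From a run to a model.} Let $a_0\cdots a_\ell$ be a finite run. Take frames $f_t$ for $-3\le t\le\ell+3$, spelling the padded run. Take registers $x_{s,t}$ for $0\le s\le t\le\min(s+M,\ell)$, with origin $a_s$, letter $a_t$ and number $t-s$. Both $f_t$ and $x_{s,t}$ have \emph{level} $t$ and phase $t\bmod8$. A clique lies below a clique of higher level exactly in these cases:
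\begin{itemize}
\item both are frames, and the levels differ by at least $2$;
\item exactly one is a frame, and the levels differ by at least $3$;
\item both are registers, and they are not of the form $x_{s,t}$, $x_{s,t+1}$.
\end{itemize}
Two steps raise the level by at least $2$, and by at least $4$ if exactly one endpoint is a frame. So this relation is transitive. Conditions (1)--(6) are immediate.

\emph{From a model to a run.} By (2) there are frames $f_{-3},f_{-2},\dots$, where $f_t$ has phase $t$ and $f_t\parallel f_{t+1}$. They spell $b_1b_2b_3a_0a_1\cdots$, and this word is infinite or ends with $a_*b_4b_5b_6$. Transitivity gives the following rule:
\begin{equation}\label{eq:side}
\text{if $u\parallel v$ and not $z\parallel v$, then $Tzu\Rightarrow Tzv$ and $Tuz\Rightarrow Tvz$.}
\end{equation}
In each use of \eqref{eq:side} below, the hypothesis ``not $z\parallel v$'' comes from (1).

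We first orient the frames, as in the infinity axiom of \cite[Section 5]{ST19}. The sentence is invariant under reversing $T$, so assume $Tf_{-3}f_{-1}$. By \eqref{eq:side}, $Tf_tf_{t+2}$ implies $Tf_tf_{t+3}$, which implies $Tf_{t+1}f_{t+3}$. Hence $Tf_sf_t$ whenever $t\ge s+2$.

Now let $a_t\in\Delta\setminus\{a_*\}$. Let $x\parallel f_t$ be an agent of phase $t$, and let $x'\parallel x$ be an agent of phase $t+1$. We claim that $x'\parallel f_{t+1}$. The frames $f_{t-3}$ and $f_{t+4}$ exist thanks to the padding. Applying \eqref{eq:side} along $f_t\parallel x\parallel x'$ gives $Tf_{t-3}x'$ and $Tx'f_{t+4}$.

By (3) there are frames $u\parallel x'$ and $v\parallel x'$ of phases $t-1$ and $t+3$. By \eqref{eq:side} we have $Tuf_{t+4}$ and $Tf_{t-3}v$. Applying \eqref{eq:side} along $f_{t+4},\dots,f_{t+1}$ gives $Tuf_{t+1}$. Applying it along $f_{t-3},\dots,f_{t+1}$ gives $Tf_{t+1}v$. Now $Tf_{t+1}x'$ would imply $Tux'$, and $Tx'f_{t+1}$ would imply $Tx'v$. Both are impossible, which proves the claim.

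Fix a position $s$ with $a_s\in\Delta$. By (3)--(5) and the claim, there are agents with origin $a_s$, letter $a_{s+j}$ and number $j$, for $j=0,1,\dots$, until $j=M$ or $a_{s+j}=a_*$. By (6), $(a_s,a_{s+M})\in V$ whenever position $s+M$ exists, and $a_*$ is not among $a_0,\dots,a_M$. So $a_0a_1\cdots$ is a run.

For \FOfw, take $M=2^n-1$ and let a single element store its number in $n$ unary predicates. Registers are then unnecessary and all witnesses are free. The same proof gives \ExpSpace-hardness.
\end{proof}

\subsection{Transitive witnesses}
The remaining lower bound is essentially due to Kiero\'nski \cite{Kie06}. With registers it has a short proof, which we include.

\begin{theorem}
Satisfiability and finite satisfiability for \FOtw{} are 2-\ExpTime-hard.
\end{theorem}

\begin{proof}
By \cite{CKS81} it suffices to simulate an alternating machine working in space $2^n$. We assume that all computations halt and that each nonhalting configuration has two successors. A register stores a configuration, each element recording its own cell and the two neighbouring cells. It also stores a phase in $\Z_4$ and a bit that names a transition. The sentence says the following.
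\begin{itemize}
\item Some register holds the initial configuration, and no register holds a rejecting one.
\item Suppose $Txy\vee Tyx$, the addresses of $x$ and $y$ are equal, and $y$ has the next phase. Then the cell of $y$ results from the three cells of $x$ by the transition that $y$ names.
\item An element carrying the head in an existential (universal) state has a witness of the next phase for some (each) transition. The witness is strictly above the element if the phase of the element is even, and strictly below it otherwise.
\end{itemize}
By induction on the length of computations, every register in a model holds a configuration from which the machine accepts. Conversely, an accepting computation tree gives a finite model. Its edges alternate in direction, so transitivity adds no further comparabilities between registers.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

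\section{Discussion}\label{sec:disc}

The example in \cite[Section 5]{ST19} shows that free witnesses cannot always be collected in segments of bounded size. Patterns avoid this obstacle by bounding only the interaction between segments. Theorem~\ref{thm:hard} shows that the higher cost is inherent: the 2-\NExpTime{} bound announced in \cite{ST13} could hold only if 2-\NExpTime{} and 2-\ExpSpace{} coincided.

\subsection*{Outlook}
Reflexivity and irreflexivity are expressible in \FO. Theorem~\ref{thm:main} therefore also shows that \FO{} with one preorder, or with one partial order, is decidable in 2-\ExpSpace. Our 2-\ExpSpace{} lower bound relies on large cliques, and we do not determine the exact complexity for partial orders. For finite partial orders a 2-\NExpTime{} bound is given in \cite{PH18}.

Our argument does not cover \FO{} with the transitive closure of one relation. That logic is not compact, and ultrapowers need not preserve its models.

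\begin{thebibliography}{99}

\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28 (1981), 114--133.

\bibitem{CK90} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{DR95} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World Scientific, 1995.

\bibitem{GK07} P.~Gastin and D.~Kuske. Uniform satisfiability in PSPACE for local temporal logics over Mazurkiewicz traces. \emph{Fund. Inform.} 80 (2007), 169--197.

\bibitem{GKV97} E.~Gr\"adel, P.~Kolaitis and M.~Vardi. On the decision problem for two-variable first-order logic. \emph{Bull. Symb. Log.} 3 (1997), 53--69.

\bibitem{Kaz06} Y.~Kazakov. \emph{Saturation-based decision procedures for extensions of the guarded fragment}. PhD thesis, Universit\"at des Saarlandes, 2006.

\bibitem{Kie05} E.~Kiero\'nski. Results on the guarded fragment with equivalence or transitive relations. In \emph{CSL 2005}, 309--324.

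\bibitem{Kie06} E.~Kiero\'nski. On the complexity of the two-variable guarded fragment with transitive guards. \emph{Inform. and Comput.} 204 (2006), 1663--1703.

\bibitem{Kie11} E.~Kiero\'nski. Decidability issues for two-variable logics with several linear orders. In \emph{CSL 2011}, 337--351.

\bibitem{KMPT14} E.~Kiero\'nski, J.~Michaliszyn, I.~Pratt-Hartmann and L.~Tendera. Two-variable first-order logic with equivalence closure. \emph{SIAM J. Comput.} 43 (2014), 1012--1063.

\bibitem{KO12} E.~Kiero\'nski and M.~Otto. Small substructures and decidability issues for first-order logic with two variables. \emph{J. Symb. Log.} 77 (2012), 729--765.

\bibitem{MT24} D.~Marzec and L.~Tendera. On two-variable first-order logic with a partial order. \emph{CEUR Workshop Proceedings} 3733, 2024.

\bibitem{MW26} J.~Michaliszyn and P.~Witkowski. Two-variable logic with arbitrarily many successor relations. arXiv:2610.09758, 2026.

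\bibitem{Mor75} M.~Mortimer. On languages with two variables. \emph{Z. Math. Logik Grundlag. Math.} 21 (1975), 135--140.

\bibitem{Otto01} M.~Otto. Two variable first-order logic over ordered domains. \emph{J. Symb. Log.} 66 (2001), 685--702.

\bibitem{PH18} I.~Pratt-Hartmann. Finite satisfiability for two-variable, first-order logic with one transitive relation is decidable. \emph{Math. Log. Q.} 64 (2018), 218--248.

\bibitem{Rey10} M.~Reynolds. The complexity of temporal logic over the reals. \emph{Ann. Pure Appl. Logic} 161 (2010), 1063--1096. arXiv:cs/9910012, Theorem~1.

\bibitem{ST13} W.~Szwast and L.~Tendera. FO$^2$ with one transitive relation is decidable. In \emph{STACS 2013}, 317--328.

\bibitem{ST19} W.~Szwast and L.~Tendera. On the satisfiability problem for fragments of two-variable logic with one transitive relation. \emph{J. Logic Comput.} 29 (2019), 881--911. arXiv:1804.09447.

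\bibitem{TZ22} S.~Toru\'nczyk and T.~Zeume. Register automata with extrema constraints, and an application to two-variable logic. arXiv:2101.03866.

\end{thebibliography}

\end{document}
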